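\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{stmaryrd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem*{notation*}{Notation}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\rank}{rank}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ring}{\mathcal{R}}
\newcommand{\row}{\mathcal{C}}
\newcommand{\Landaulcm}{\mathcal{L}}
\newcommand{\doublebracket}[1]{\llbracket #1 \rrbracket}
\newcommand{\laurent}[1]{(\!(#1)\!)}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\paren}[1]{\left( #1 \right)}

\begin{document}

\title[A short proof of the Rowland--Yassawi bound]{A short proof of the Rowland--Yassawi bound \\ for algebraic series modulo prime powers}
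\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{11B85, 13F25}

\begin{abstract}
Rowland and Yassawi bounded the size of the minimal automaton for an algebraic sequence of $p$-adic integers modulo~$p^\alpha$ by roughly $p^{\alpha^3 h d / 3}$, where $h$ and $d$ are the height and degree of the defining polynomial modulo~$p$.
We give a short, self-contained proof of their theorem, in both its explicit and its asymptotic form.
A single geometric series expresses every state of the automaton in closed form, and a telescoping sum of ranks counts the states.
The argument also lowers the main term to roughly $p^{\alpha^2 h d}$.
\end{abstract}

\maketitle

\section{Introduction}\label{section: introduction}

By Christol's theorem~\cite{Christol, CKMR}, the coefficients of an algebraic power series over $\F_p$ can be generated by a finite automaton.
Bridy~\cite{Bridy} showed that $(1 + o(1)) p^{h d}$ states suffice for a series of height $h$ and degree $d$, and Rowland, Stipulanti, and Yassawi~\cite{RSY} later reached this bound without algebraic geometry.
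Algebraic series over the $p$-adic integers $\Z_p$ are automatic modulo every power $p^\alpha$~\cite{Christol86, DL}, and Rowland and Yassawi~\cite{RY} extended Bridy's bound to this setting.

The purpose of this article is to give a short proof of their result.
We keep their conventions: automata read base-$p$ digits starting from the least significant one, and leading $0$s do not affect the output.
We write $P_y$ for $\frac{\partial P}{\partial y}$.

\begin{definition*}
Suppose that $P \in \Z_p[x, y]$ vanishes at $(0, 0)$ and that $P_y(0, 0)$ is a unit.
Then exactly one $F \in x \Z_p\doublebracket{x}$ satisfies $P(x, F) = 0$.
It is called the \emph{Furstenberg series} of $P$.
\end{definition*}

Throughout, $p$ is a prime, $\alpha \geq 1$, and
\begin{gather*}
	h = \deg_x(P \bmod p), \qquad d = \deg_y(P \bmod p) \geq 1, \\
	N = \tfrac{1}{6} \alpha (\alpha + 1) ((2 h d - 1) \alpha + h d + 1).
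\end{gather*}

\begin{theorem}[{Rowland and Yassawi~\cite[Theorem~1]{RY}}]\label{asymptotic bound}
Let $F = \sum_{n \geq 0} a(n) x^n \neq 0$ be the Furstenberg series of $P$, and suppose that $\deg_x P = h$ and $\deg_y P = d$.
Then the minimal $p$-automaton for $(a(n) \bmod p^\alpha)_{n \geq 0}$ has at most $(1 + o(1)) \, p^N$ states as any one of $p, \alpha, h, d$ tends to infinity with the other three fixed.
\end{theorem}

We deduce Theorem~\ref{asymptotic bound} from an explicit bound, in which the degrees of $P$ may drop modulo~$p$.
Let $\Landaulcm(h, d, d)$ be the largest possible least common multiple of all the parts of three partitions, of positive integers at most $h$, $d$, and $d$ respectively.
Let
\[
	u = \floor{\log_p \max\!\paren{\alpha (\deg_x(P \bmod p^\alpha) - h), \, \alpha (\deg_y(P \bmod p^\alpha) - d) + 1}} + 1.
\]

\begin{theorem}\label{explicit bound}
Let $F = \sum_{n \geq 0} a(n) x^n$ be the Furstenberg series of $P$, and suppose that $h \geq 1$.
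Set
\[
	M = \alpha^2 h d + (\alpha - 1) d - \tbinom{\alpha}{2},
	\qquad
	M^\circ = (\alpha h - 1) (\alpha d - 1) - \tbinom{\alpha - 1}{2}.
\]
Then the number of states of the minimal $p$-automaton for $(a(n) \bmod p^\alpha)_{n \geq 0}$ is at most
\[
	p^M + p^{M^\circ} \Landaulcm(h, d, d) + \floor{\log_p \max(h, d)} + \alpha + \tfrac{p^u - 1}{p - 1}.
\]
Moreover, $M \leq N$ and $M^\circ \leq N - \frac{1}{2} \alpha (\alpha + 1) (h + d - 1)$.
\end{theorem}

Under the same hypotheses, the explicit bound in \cite[Theorem~2]{RY} is
\begin{equation}\label{RY bound}
	p^N + p^{N - \alpha (\alpha + 1) (h + d - 1) / 2} \Landaulcm(h, d, d) + \floor{\log_p \max(h, d)} + c + 2 \alpha - 1 + \tfrac{p^u - 1}{p - 1},
\end{equation}
where $c$ is a positive integer, denoted there by $\max(u_\ell, u_{\mathrm r}, u_{\mathrm t})$.
Theorem~\ref{explicit bound} therefore implies it term by term.

The closest other result is due to Shvets~\cite[Corollary~1.3]{Shvets}.
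When $\deg_x P = h$ and $\deg_y P = d$, he obtains the bound $p^{((h + 1) d + 1) \alpha - 1} + \frac{p^\alpha - 1}{p - 1}$, which for large $\alpha$ is much smaller than ours.
His proof builds a recurrence of order $\alpha$ from Vlasenko's $\delta$-polynomials and counts the histories compatible with it.
His bound implies Theorem~\ref{asymptotic bound} except when $\alpha = 1$ or $(\alpha, h, d) = (2, 1, 1)$.
It does not give \eqref{RY bound} in those cases, nor in general when the degrees of $P$ drop modulo~$p$.
The proof below treats all cases together and does not rely on the results of \cite{Bridy, RSY, RY, Shvets}.

The proof has three steps.
In Section~\ref{section: formula}, we expand $1/P$ as a geometric series whose denominators are polynomials in $x^{p^e}$ and $y^{p^e}$.
This gives at once the state reached after any $e$ input digits.
In \cite[Sections~3 and 5]{RY}, the same information comes from constructing a numeration system, proving that it represents the initial state and is preserved by each transition, and following the degrees of the digits by induction.
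In Section~\ref{section: counting}, we count states, using the fact that derivatives with respect to $y$ contribute nothing to the output.
These two steps already prove \eqref{RY bound} whenever $h (\alpha - 1) \geq 2$.
In Sections~\ref{section: univariate} and \ref{section: orbit}, we treat the states reached by reading only $0$s.
Here one lemma about the ideal generated by $p$ and a polynomial replaces Engstrom's theorems~\cite{Engstrom} on period lengths and the case analysis of \cite[Sections~7 and 8]{RY}.
Section~\ref{section: diagonals} applies the first step to diagonals of multivariate rational functions.

Several ingredients are borrowed.
For a single input digit, expansions like ours appear in the work of Beukers and Vlasenko~\cite{BV} and Beukers~\cite[Section~2]{Beukers}.
Up to normalization, our modules $\mathcal V$ and $\mathcal V^\circ$ are those of \cite{RY}.
The use of carries also comes from \cite{RY}, and the use of three borders comes from \cite{RSY, RY}.
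Working modulo derivatives is the classical idea behind Hermite reduction and Griffiths--Dwork reduction.

\section{A closed formula for the states}\label{section: formula}

In this section, we represent the states of the automaton by explicit rational functions.
Until Section~\ref{section: diagonals}, $P$ and $F$ are as in Theorem~\ref{explicit bound}.
The states of the minimal automaton correspond to the elements of the \emph{$p$-kernel} \cite[Section~6.6]{AS}, so our task is to count the series
\[
	F_{e, r} = \sum_{n \geq 0} a(p^e n + r) x^n \bmod p^\alpha
	\qquad (e \geq 0, \ 0 \leq r < p^e).
\]

\begin{notation*}
We work in the ring $\mathcal S = \Z_p\laurent{y}\doublebracket{x}$, where $\Z_p\laurent{y} = \Z_p\doublebracket{y}[y^{-1}]$.
The polynomial $P$ is invertible in $\mathcal S$, because $P(0, y)$ is $y$ times a unit of $\Z_p\doublebracket{y}$.
For $f = \sum_{i, j} c(i, j) x^i y^j \in \mathcal S$, a power $q$ of $p$, and $0 \leq r < q$, the \emph{center row} and the \emph{Cartier operator} are given by
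\[
	\row(f) = \sum_i c(i, 0) x^i,
	\qquad
	\Lambda_{q, r}(f) = \sum_{i, j} c(q i + r, q j) x^i y^j.
\]
Finally, let $\Phi = y^2 P_y / P \in \mathcal S$.
\end{notation*}

Directly from the definition,
\begin{equation}\label{pull out}
	\Lambda_{q, r}\big(f \cdot g(x^q, y^q)\big) = \Lambda_{q, r}(f) \cdot g
	\qquad \text{for all $f, g \in \mathcal S$}.
\end{equation}
We include the standard proof of Furstenberg's formula~\cite{Furstenberg, DL}.

\begin{lemma}\label{Furstenberg}
We have $F = \row(\Phi)$, and consequently $F_{e, r} = \row(\Lambda_{p^e, r}(\Phi)) \bmod p^\alpha$.
\end{lemma}

\begin{proof}
Write $P = (y - F) E$ with $E \in \Z_p\doublebracket{x}[y]$.
Since $E(0, 0) = P_y(0, 0)$, the series $E$ is a unit of $\Z_p\doublebracket{x, y}$.
Hence
\[
	\Phi = \frac{y^2}{y - F} + \frac{y^2 E_y}{E} \in \sum_{n \geq 0} F^n y^{1 - n} + y^2 \Z_p\doublebracket{x, y},
\]
and the coefficient of $y^0$ is $F$.
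\end{proof}

In particular, $F \bmod p^\alpha$ depends only on $P \bmod p^\alpha$.
We may therefore delete the terms of $P$ that are divisible by $p^\alpha$.
Then $\delta_x = \deg_x P - h$ and $\delta_y = \deg_y P - d$ satisfy
\begin{equation}\label{meaning of u}
	\alpha \delta_x < p^u
	\qquad \text{and} \qquad
	\alpha \delta_y + 1 < p^u.
\end{equation}

\begin{notation*}
Let $Q \in \Z[x, y]$ be obtained by lifting the coefficients of $P \bmod p$ to $\{0, 1, \dots, p - 1\}$ and then adding $p^\alpha x$.
The added term serves only to ensure that $Q(x, 0) \neq 0$.
Like $P$, the polynomial $Q$ is invertible in $\mathcal S$.
For $k \geq 1$, define $\Z_p$-submodules of $\mathcal S$ by
\begin{align*}
	V_k &= \left\langle x^i y^j / Q^k : 0 \leq i \leq k h, \ 0 < j \leq k d, \ i + j \geq k \right\rangle, \\
	V_k^\circ &= \left\langle x^i y^j / Q^k : 0 < i < k h, \ 0 < j < k d, \ i + j \geq k \right\rangle,
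\end{align*}
and let $\mathcal V = \sum_{k = 1}^\alpha p^{k - 1} V_k$ and $\mathcal V^\circ = \sum_{k = 1}^\alpha p^{k - 1} V_k^\circ$.
\end{notation*}

Every monomial $x^i y^j$ of $Q$ has $i \leq h$, $j \leq d$, and $i + j \geq 1$.
Multiplying numerator and denominator by $Q$ therefore shows that $V_k \subseteq V_{k + 1}$ and $V_k^\circ \subseteq V_{k + 1}^\circ$.
In each case the exponents fill a rectangle with a triangular corner removed, so
\begin{equation}\label{ranks}
	\rank V_k = (k h + 1) k d - \tbinom{k}{2},
	\qquad
	\rank V_k^\circ = (k h - 1) (k d - 1) - \tbinom{k - 1}{2}.
\end{equation}

\begin{proposition}\label{closed formula}
Let $q = p^e$ and $0 \leq r < q$.
Define $G \in \Z_p[x, y]$ by $P Q^{q - 1} = Q(x^q, y^q) - p G$.
Then
\[
	\Lambda_{q, r}(\Phi) \equiv \sum_{k = 1}^\alpha p^{k - 1} \frac{T_k}{Q^k} \mod p^\alpha,
	\qquad \text{where } T_k = \Lambda_{q, r}\!\paren{y^2 P_y \, Q^{q - 1} G^{k - 1}}.
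\]
If $e \geq u$, then $T_k / Q^k \in V_k$ for $1 \leq k \leq \alpha$, so the sum belongs to $\mathcal V$.
\end{proposition}

\begin{proof}
The polynomial $G$ exists because $P Q^{q - 1} \equiv Q^q \equiv Q(x^q, y^q) \mod p$.
The geometric series gives
\begin{equation}\label{geometric series}
	\frac{1}{P}
	= \frac{Q^{q - 1}}{Q(x^q, y^q) - p G}
	\equiv \sum_{k = 1}^\alpha p^{k - 1} \frac{Q^{q - 1} G^{k - 1}}{Q(x^q, y^q)^k}
	\mod p^\alpha.
\end{equation}
Multiply by $y^2 P_y$ and apply \eqref{pull out} to obtain the formula.

Now let $e \geq u$.
We have $\deg_x G \leq q h + \delta_x$ and $\deg_y G \leq q d + \delta_y$.
Since $P$ and $Q$ have no constant term, all monomials of $G$ have total degree at least $q$.
Thus a monomial $x^{q i + r} y^{q j}$ of $y^2 P_y \, Q^{q - 1} G^{k - 1}$ satisfies
\[
	0 \leq q i + r \leq q k h + k \delta_x,
	\qquad
	0 < q j \leq q k d + k \delta_y + 1,
	\qquad
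	q (i + j) + r \geq q k.
\]
Divide by $q$.
By \eqref{meaning of u} and $r < q$, we get $0 \leq i \leq k h$, $0 < j \leq k d$, and $i + j \geq k$.
\end{proof}

\section{Counting center rows}\label{section: counting}

In this section, we obtain the main term $p^M$ of Theorem~\ref{explicit bound}.
Finitely generated $\Z_p$-submodules of $\mathcal S$ are torsion-free, so they have bases.

\begin{lemma}\label{carries}
Let $U_1 \subseteq \dots \subseteq U_\alpha$ be finitely generated $\Z_p$-submodules of $\mathcal S$, each with a chosen basis.
Every element of $\sum_k p^{k - 1} U_k$ is congruent modulo~$p^\alpha$ to a sum $\sum_k p^{k - 1} f_k$ in which each $f_k \in U_k$ has all its coordinates in $\{0, 1, \dots, p - 1\}$.
In particular, $\sum_k p^{k - 1} U_k$ has at most $p^{\sum_k \rank U_k}$ residues modulo~$p^\alpha$.
\end{lemma}

\begin{proof}
For $k = 1, \dots, \alpha$ in turn, reduce the coordinates of $f_k$ modulo~$p$.
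This subtracts $p g$ from $f_k$ for some $g \in U_k$.
If $k < \alpha$, compensate by adding $g$ to $f_{k + 1}$.
If $k = \alpha$, the sum is unchanged modulo~$p^\alpha$.
\end{proof}

After taking center rows, the sum of the ranks telescopes.

\begin{lemma}\label{telescoping}
We have $\sum_{k = 1}^\alpha \rank \row(V_k) \leq M + d$ and $\sum_{k = 1}^\alpha \rank \row(V_k^\circ) \leq M^\circ$.
More precisely, $\sum_{k = 2}^\alpha \rank \row(V_k) \leq M - h d$.
\end{lemma}

\begin{proof}
Let $\theta = y \frac{\partial}{\partial y}$, so that $\row \circ \theta = 0$.
We have
\[
	\theta\!\paren{\frac{T}{Q^k}} = \frac{Q \, \theta(T) - k \, T \, \theta(Q)}{Q^{k + 1}},
\]
and applying $\theta$ to a polynomial creates no new monomials.
So $\theta$ maps $V_k$ into $V_{k + 1}$ and $V_k^\circ$ into $V_{k + 1}^\circ$.
These maps are injective.
Indeed, if $f = T / Q^k \in V_k$ and $\theta(f) = 0$, then $f \in \Z_p\doublebracket{x}$, since the characteristic is $0$.
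Setting $y = 0$ in $f Q^k = T$ gives $f \, Q(x, 0)^k = 0$, so $f = 0$.

With $V_0 = V_0^\circ = 0$, it follows that $\rank \row(V_k) \leq \rank V_k - \rank V_{k - 1}$ for $k \geq 1$, and likewise for $V_k^\circ$.
Now sum over $k$.
By \eqref{ranks}, we have $\rank V_\alpha = M + d$, $\rank V_\alpha^\circ = M^\circ$, and $\rank V_1 = h d + d$.
\end{proof}

Proposition~\ref{closed formula} and these two lemmas show that there are at most $p^{M + d}$ series $F_{e, r}$ with $e \geq u$.
When $r \neq 0$, we save a factor of $p^d$.

\begin{corollary}\label{nonzero residues}
There are at most $p^M$ distinct series $F_{e, r}$ with $e \geq u$ and $r \neq 0$.
\end{corollary}

\begin{proof}
Let $W = \langle x^i y^j / Q : 0 \leq i < h, \ 0 < j \leq d \rangle \subseteq V_1$, which has rank $h d$.
Modulo~$p$, the polynomial $y^2 P_y \, Q^{q - 1}$ in Proposition~\ref{closed formula} has $x$-degree at most $q h$.
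For $r \neq 0$, this gives $\deg_x(T_1 \bmod p) < h$, that is, $T_1 / Q \in W + p V_1$.
Therefore $F_{e, r}$ is the residue of an element of $\row(W) + \sum_{k = 2}^\alpha p^{k - 1} \row(V_k)$.
Apply Lemmas~\ref{carries} and \ref{telescoping}.
\end{proof}

\begin{remark}
The count in \cite[Section~5]{RY} uses numerators of $x$-degree less than $k h$ for every $k$, not only for $k = 1$.
This is valid when $\delta_x = 0$ but can miss states otherwise.
For instance, take $p$ odd, $\alpha = 2$, and $P = (1 - x) y - x - p x^2$, so that $h = d = u = 1$.
The coefficients of the center rows obtained from such numerators form arithmetic progressions modulo~$p^2$, whereas $F_{1, 1}$ has coefficients $1, 1 + p, 1 + p, \dots$.
The saving in Lemma~\ref{telescoping} is what allows us to use all of $V_k$ for $k \geq 2$.
\end{remark}

\section{Orbit of a univariate series}\label{section: univariate}

In this section, we prove the periodicity statement that will be used to count the series $F_{e, 0}$.
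Let $\ring = \Z / p^\alpha \Z$, and define $\Lambda$ on $\ring\laurent{z}$ by $\Lambda(\sum_j c(j) z^j) = \sum_j c(p j) z^j$.
The analogue of \eqref{pull out} holds for the powers of $\Lambda$.

Let $I$ be an ideal containing $p$ in a commutative ring.
By the binomial theorem, if $f \equiv g \mod I^j$ with $j \geq 1$, then $f^p \equiv g^p \mod I^{j + 1}$.
Hence
\begin{equation}\label{lifting}
	f \equiv g \mod I
	\quad \Longrightarrow \quad
	f^{p^{\alpha - 1}} \equiv g^{p^{\alpha - 1}} \mod I^\alpha.
\end{equation}

\begin{lemma}\label{univariate}
Let $n \geq 1$, and let $R \in \ring[z]$ be a nonzero polynomial of degree at most $n$ whose nonzero coefficients are units.
Let $\ell \geq 1$ be divisible by the degree of each irreducible factor of $R \bmod p$.
Let $f = \sum_{k = 1}^\alpha p^{k - 1} A_k / R^k \in \ring\laurent{z}$, where $A_k \in \ring[z]$ and $\deg A_k \leq k n$.
Then $\Lambda^{t + \ell}(f) = \Lambda^t(f)$ for $t = \floor{\log_p n} + \alpha$.
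\end{lemma}

\begin{proof}
Let $m = p^\ell$, $s = p^{\floor{\log_p n} + 1} > n$, and $q = p^t = s p^{\alpha - 1} > \alpha n$.
In $\F_p[z]$, each irreducible factor of $R$ divides $z - z^m$, so $R$ divides $(z - z^m)^s = z^s - z^{m s}$.
Thus $z^s \equiv z^{m s}$ modulo the ideal $I = (p, R)$ of $\ring[z]$, and \eqref{lifting} gives $z^q - z^{m q} \in I^\alpha$.

The ideal $I^\alpha$ is generated by the elements $p^i R^{\alpha - i}$ with $0 \leq i \leq \alpha$.
Each product $p^i R^{\alpha - i} f$ is a polynomial, because $p^i$ annihilates the terms of $f$ with $k > \alpha - i$.
So $B = (z^q - z^{m q}) f$ is a polynomial.
In the equation $B R^\alpha = (z^q - z^{m q}) \cdot R^\alpha f$, the polynomials $R^\alpha$ and $R^\alpha f$ have degree at most $\alpha n$, and the lowest and highest coefficients of $R^\alpha$ are units.
Therefore all exponents in $B$ lie between $q - \alpha n > 0$ and $m q + \alpha n < (m + 1) q$.

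It follows that $\Lambda^t(f) = \Lambda^t(B) / (z - z^m)$ is a linear combination of the power series $z^i / (1 - z^{m - 1})$ with $0 \leq i \leq m - 1$.
For $j \geq 1$, its $j$th coefficient depends only on $j \bmod (m - 1)$.
Since $m j \equiv j \mod (m - 1)$, this series is fixed by $\Lambda^\ell$.
\end{proof}

\section{Orbit of the initial state}\label{section: orbit}

In this section, we count the series $F_{e, 0}$ and complete the proofs of Theorems~\ref{asymptotic bound} and \ref{explicit bound}.
Let $\Phi_e = \Lambda_{p^e, 0}(\Phi)$, so that $\Phi_{e + 1} = \Lambda_{p, 0}(\Phi_e)$.

\begin{notation*}
Choose one of three sides: left, right, or top.
For a polynomial $T$ with $\deg_x T \leq k h$ and $\deg_y T \leq k d$, let $\pi_k(T)$ be the coefficient in $T$ of $x^0$, $x^{k h}$, or $y^{k d}$, respectively, reduced modulo~$p^\alpha$.
We regard it as an element of $\ring[z]$, where $z$ is the remaining variable.
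Let $R = \pi_1(Q)$.
By the choice of $Q$, the polynomial $R$ is nonzero and its nonzero coefficients are units, so it is invertible in $\ring\laurent{z}$.
If $f \equiv T / Q^k \mod p^\alpha$, the \emph{border} of $f$ on the chosen side is
\[
	\pi(f) = \pi_k(T) / R^k \in \ring\laurent{z}.
\]
Since $\pi_{k + 1}(T Q) = \pi_k(T) R$, the border does not depend on the choice of $T$ and $k$, and it is linear in $f$.
\end{notation*}

\begin{lemma}\label{borders}
Borders have the following properties.
\begin{enumerate}
\item\label{commutation}
On each side, $\pi(\Phi_{e + 1}) = \Lambda(\pi(\Phi_e))$ for all $e \geq u$.
\item\label{interior}
If all three borders of $f \in \mathcal V$ are $0$, then $f$ is congruent modulo~$p^\alpha$ to an element of $\mathcal V^\circ$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first statement, let $k = p^{\alpha - 1} \geq \alpha$.
By Proposition~\ref{closed formula}, $\Phi_e$ is congruent modulo~$p^\alpha$ to some $T / Q^k \in V_k$.
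By \eqref{lifting} with $I = (p)$, we have $Q^{p k} \equiv Q(x^p, y^p)^k \mod p^\alpha$ and $R^{p k} = R(z^p)^k$.
So \eqref{pull out} gives
\[
	\Phi_{e + 1} \equiv \frac{\Lambda_{p, 0}(T Q^{(p - 1) k})}{Q^k} \mod p^\alpha
	\qquad \text{and} \qquad
	\Lambda(\pi(\Phi_e)) = \frac{\Lambda(\pi_k(T) R^{(p - 1) k})}{R^k}.
\]
The second fraction is the border of the first, because $\pi_k \circ \Lambda_{p, 0} = \Lambda \circ \pi_{p k}$.

For the second statement, use Lemma~\ref{carries} to write $f \equiv \sum_k p^{k - 1} T_k / Q^k \mod p^\alpha$, where $T_k / Q^k \in V_k$ and the coefficients of $T_k$ lie in $\{0, 1, \dots, p - 1\}$.
Suppose that $\pi_k(T_k) \neq 0$ on some side, and take $k$ minimal.
Then $\pi(f) \equiv p^{k - 1} \pi_k(T_k) / R^k \not\equiv 0 \mod p^k$, a contradiction.
Hence $T_k / Q^k \in V_k^\circ$ for every $k$.
\end{proof}

\begin{proposition}\label{zero residue}
Let $t = \floor{\log_p \max(h, d)} + \alpha$.
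There are at most $t + p^{M^\circ} \Landaulcm(h, d, d)$ distinct series $F_{e, 0}$ with $e \geq u$.
\end{proposition}

\begin{proof}
The three polynomials $R$ have degrees at most $d$, $d$, and $h$.
Let $\ell$ be the least common multiple of the degrees of all their irreducible factors modulo~$p$, with $\ell = 1$ if there are none.
Then $\ell \leq \Landaulcm(h, d, d)$.

By Proposition~\ref{closed formula}, each $\Phi_e$ with $e \geq u$ lies in $\mathcal V$ modulo~$p^\alpha$.
In particular, Lemma~\ref{univariate} applies to each border of $\Phi_u$ with $n = \max(h, d)$.
By Lemma~\ref{borders}\eqref{commutation}, if $e, e' \geq u + t$ and $e \equiv e' \mod \ell$, then $\Phi_e$ and $\Phi_{e'}$ have the same three borders.
By Lemma~\ref{borders}\eqref{interior}, the difference $F_{e, 0} - F_{e', 0}$ is then the residue of an element of $\row(\mathcal V^\circ)$.
Lemmas~\ref{carries} and \ref{telescoping} show that there are at most $p^{M^\circ}$ such residues.
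So the indices $e \geq u + t$ contribute at most $\ell \, p^{M^\circ}$ series, and $t$ indices remain.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{explicit bound}]
There are $\frac{p^u - 1}{p - 1}$ pairs $(e, r)$ with $e < u$.
Adding the counts in Corollary~\ref{nonzero residues} and Proposition~\ref{zero residue} gives the bound.

To compare exponents, let $w_k = k^2 h d - \binom{k}{2}$.
Then $N = \sum_{k = 1}^\alpha w_k$ and $w_k \geq k h d$, so
\begin{equation}\label{comparison}
	N \geq w_\alpha + \tbinom{\alpha}{2} h d \geq w_\alpha + (\alpha - 1) d = M.
\end{equation}
By \eqref{ranks}, we have $\rank V_k^\circ = w_k - k (h + d - 1)$.
Therefore
\[
	M^\circ = \rank V_\alpha^\circ \leq \sum_{k = 1}^\alpha \rank V_k^\circ = N - \tfrac{1}{2} \alpha (\alpha + 1) (h + d - 1).
	\qedhere
\]
\end{proof}

If $h (\alpha - 1) \geq 2$, then the first inequality in \eqref{comparison} even gives $N \geq M + d$.
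This is why Sections~\ref{section: formula} and \ref{section: counting} alone prove \eqref{RY bound} in that range.

\begin{proof}[Proof of Theorem~\ref{asymptotic bound}]
Since $F \neq 0$, the polynomial $P$ involves $x$, so $h \geq 1$.
The hypotheses on the degrees give $u = 1$.
By Theorem~\ref{explicit bound}, the number of states divided by $p^N$ is at most
\[
	1 + \frac{\Landaulcm(h, d, d)}{p^{\alpha (\alpha + 1) (h + d - 1) / 2}} + \frac{\floor{\log_p \max(h, d)} + \alpha + 1}{p^N}.
\]
The last term tends to $0$ in each of the four limits, since $N \geq \alpha h d$.
By a theorem of Landau~\cite{Landau}, the largest least common multiple $g(n)$ of a partition of $n$ satisfies $\log g(n) \sim \sqrt{n \log n}$.
Concatenating three partitions and padding with $1$s shows that $\Landaulcm(h, d, d) \leq g(h + 2 d)$, so the middle term tends to $0$ as well.
\end{proof}

\section{Diagonals in several variables}\label{section: diagonals}

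In this section, we apply the geometric series to diagonals.
The \emph{diagonal sequence} of a power series in $x_1, \dots, x_m$ is the sequence of coefficients of the monomials $(x_1 \cdots x_m)^n$.

\begin{theorem}\label{diagonals}
Let $A, P \in \Z_p[x_1, \dots, x_m]$, where $P(0, \dots, 0)$ is a unit.
Suppose that $h_1, \dots, h_m, \delta$ are nonnegative integers such that $A$ and $P$ have $x_i$-degree at most $h_i$ modulo~$p$ and at most $h_i + \delta$ modulo~$p^\alpha$, for each $i$.
Let $v \geq 0$ be the least integer with $p^v > \alpha \delta$, and let $K = \sum_{k = 1}^\alpha \prod_{i = 1}^m (k h_i + 1)$.
Then the minimal $p$-automaton for the diagonal sequence of $A / P$ modulo~$p^\alpha$ has at most $p^K + \frac{p^v - 1}{p - 1}$ states.
\end{theorem}

\begin{proof}
Delete the terms of $A$ and $P$ that are divisible by $p^\alpha$, and let $Q$ be a lift of $P \bmod p$ with the same monomials.
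For $q = p^e$, let $\Lambda_{q, r}$ now select the monomials all of whose exponents have the form $q j + r$, and replace each such exponent by $j$.
Define $G$ by $P Q^{q - 1} = Q(x_1^q, \dots, x_m^q) - p G$.
As in \eqref{geometric series}, we obtain $\Lambda_{q, r}(A / P) \equiv \sum_{k = 1}^\alpha p^{k - 1} T_k / Q^k \mod p^\alpha$ with $T_k = \Lambda_{q, r}(A Q^{q - 1} G^{k - 1})$.
The $x_i$-degree of $A Q^{q - 1} G^{k - 1}$ is at most $q k h_i + k \delta$, so $\deg_{x_i} T_k \leq k h_i$ when $e \geq v$.
Carrying as in Lemma~\ref{carries} shows that such sums have at most $p^K$ residues.
There are $\frac{p^v - 1}{p - 1}$ pairs $(e, r)$ with $e < v$.
\end{proof}

For $\delta = 0$, this is the bound $p^K$ of \cite[Theorem~3]{RY}.
That theorem is stated without the condition $\delta = 0$, but some dependence on $\delta$ is necessary.
Indeed, take $\alpha = 2$, $P = 1$, and $A = x_1 x_2 + p (x_1 x_2)^{p^n}$.
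Then $h_1 = h_2 = 1$ for every $n$, while the $p$-kernel contains the $n$ distinct series $p x^{p^j}$ with $0 \leq j < n$.

\end{document}
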